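\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vre}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}

\title[Recurrence without mixing or hyperbolicity]{Dynamical Borel--Cantelli Lemma for Recurrence without Mixing or Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zero--one laws for quantitative recurrence are usually derived from a rate of mixing. We show that for smooth systems the divergence half of the law needs neither mixing nor hyperbolicity. Let $T$ be a $C^2$ diffeomorphism of a closed manifold $M$, and let $\psi$ be non-increasing. If $\mu$ is any ergodic SRB measure, with zero Lyapunov exponents allowed, then almost every $x$ with $\sum_n\mu\big(B(x,\psi(n))\big)=\infty$ satisfies $d(T^nx,x)<\psi(n)$ infinitely often. If $\mu$ is an arbitrary invariant measure and $\sum_n\psi(n)^{\dim M}=\infty$, the same holds at almost every point having a non-zero exponent. The criterion is sharp: for hyperbolic SRB and equilibrium measures we also prove the converse, and extend both halves to H\"older twists.
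\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a compact metric space, and let $T:X\to X$ be a Borel map preserving a probability measure $\mu$. By Poincar\'e's theorem, almost every orbit comes back arbitrarily close to its starting point. To measure how fast this happens, one takes a function $\psi:\N\to\R^+$ and studies the set
$$R_T(\psi):=\{x\in X: d(T^nx,x)<\psi(n)\text{ for infinitely many }n\in\N\}.$$
Boshernitzan \cite{Bo} found a rate which is valid with no hypothesis on the dynamics. When $X$ is a closed manifold of dimension $\delta$, his theorem gives
\begin{equation}\label{bosh}
\liminf_{n\to\infty}n^{1/\delta}d(T^nx,x)<\infty\quad\text{for $\mu$-almost every }x.
\end{equation}
Toral translations by badly approximable vectors show that nothing better holds in general.

If the points $T^nx$ were independent samples from $\mu$, the Borel--Cantelli lemma would say that, up to a null set, $R_T(\psi)$ is equal to
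$$D_\mu(\psi):=\Big\{x\in X:\sum_{n=1}^\infty\mu\big(B(x,\psi(n))\big)=\infty\Big\}.$$
For the volume on a manifold this is the condition $\sum_n\psi(n)^\delta=\infty$ familiar from Khintchine's theorem. A central question of the subject is for which systems this prediction is correct; see the survey \cite{HLV}. It has been confirmed for self-similar and self-conformal sets \cite{CWW,BF,HuLV} and for conformal expanding maps with Ahlfors regular mixing measures \cite{HLSW}. See \cite{ABB} for Gibbs measures on shifts of finite type. For invertible systems there are results under multiple decorrelation assumptions, together with restrictions on the radii, on the measure or on short returns \cite{DFL,RS,PRS}. At the level of exponents the question goes back to \cite{BS,Sau}.

Kleinbock and Zheng \cite{KZ} placed recurrence and the shrinking target problem in one framework. For $f:X\to X$ they introduced the set
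$$R_T^f(\psi):=\{x\in X: d\big(T^nx,f(x)\big)<\psi(n)\text{ for infinitely many }n\in\N\}$$
of \textsl{$f$-twisted recurrent} points. For uniformly mixing conformal expanding maps with an Ahlfors regular measure of dimension $\delta$, and for Lipschitz $f$, they showed that this set is null if and only if $\sum_n\psi(n)^\delta<\infty$. They obtained full measure under a commutation or a Markov assumption; see also \cite{Z}.

In all these works the system has a quantitative mixing property. For a general smooth system no rate of mixing is available, and in the presence of zero Lyapunov exponents the system need not be mixing at all. The goal of this paper is to prove that the divergence half of the prediction holds nevertheless. One expanding direction is enough, and nothing has to be known about the remaining ones.

\smallskip

From now on $M$ is a closed Riemannian manifold of dimension $\delta$, and $T:M\to M$ is a $C^2$ diffeomorphism. An ergodic measure is an \textsl{SRB measure} if it has a positive Lyapunov exponent and its conditional measures on unstable manifolds are absolutely continuous. We stress that zero exponents are allowed. An ergodic measure without zero exponents is called \textsl{hyperbolic}. By an \textsl{approximation function} we mean a non-increasing function $\psi:\N\to\R^+$ tending to $0$. Here are the two main results.

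\begin{theorem}\label{thmSRB}
Let $\mu$ be an ergodic SRB measure for $T$, and let $\psi$ be an approximation function. Then
\begin{equation}\label{zero}
\liminf_{n\to\infty}\frac{d(T^nx,x)}{\psi(n)}=0
\end{equation}
for $\mu$-almost every $x\in D_\mu(\psi)$.
\end{theorem}

\begin{theorem}\label{thmall}
Let $\mu$ be any $T$-invariant probability measure, and let $\psi$ be an approximation function with $\sum_n\psi(n)^\delta=\infty$. Then \eqref{zero} holds for $\mu$-almost every point $x$ which has at least one non-zero Lyapunov exponent.
\end{theorem}

Thus \eqref{bosh} can be sharp only where all the exponents vanish. At almost every other point $n^{-1/\delta}$ can be replaced by any approximation function permitted by Khintchine's condition. For example, $R_T(\psi)$ has full volume for every such $\psi$ and every volume-preserving partially hyperbolic $C^2$ diffeomorphism, whether or not it is accessible or ergodic.

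The next theorem shows that the criterion cannot be improved: once zero exponents are excluded, it is also necessary, and it survives twisting. Say that $f:X\to X$ is \textsl{piecewise H\"older} if $X$ is covered, up to a null set, by countably many measurable sets on each of which $f$ agrees with a H\"older continuous self-map of $X$.

\begin{theorem}\label{thmhyp}
Let $\mu$ be an ergodic hyperbolic measure which is either an SRB measure, or an equilibrium measure of positive entropy for a H\"older potential. Then for any approximation function $\psi$ there is a Borel set $Y$ with $\mu(Y)=1$ such that, for any piecewise H\"older $f$ and $\mu$-almost every $x\in f^{-1}(Y)$,
$$\liminf_{n\to\infty}\frac{d\big(T^nx,f(x)\big)}{\psi(n)}=\begin{cases}0&\text{if }f(x)\in D_\mu(\psi),\\ \infty&\text{otherwise.}\end{cases}$$
\end{theorem}

The choice $f=\Id$ gives $R_T(\psi)=D_\mu(\psi)$ modulo null sets. Constant $f$ gives the zero--one law for balls shrinking to almost any centre, a problem studied under correlation and return time assumptions in \cite{HNPV}. The measure in Theorem \ref{thmhyp} may be singular, and no bound on its correlations or on the measure of thin annuli is assumed.

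\begin{remark}
Unlike \cite{HLSW,KZ}, we take $\psi$ to be monotone. This is unavoidable in Theorems \ref{thmSRB} and \ref{thmall}. In the generality of those theorems the converse implication is false, and so is the twisted version. All three failures occur for a single ergodic volume-preserving diffeomorphism of $\T^3$; see \S\ref{examples}.
\end{remark}

The proof of Theorem \ref{thmSRB} uses no quasi-independence estimate. Suppose that the points of a set $K$ never return $\psi$-close to themselves. By the Cauchy--Schwarz inequality, they still return to thin tubes around the unstable direction at least as often as independent points would, up to a constant factor and a summable error. Sliding along the unstable manifold turns each such near miss into a true return, and so produces a hole in $K$. Holes created at different times turn out to be disjoint. Hence their measures have a finite sum, and this forces the series defining $D_\mu(\psi)$ to converge on $K$.

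The principle that positive entropy prevents returns from repelling each other is due to Downarowicz and Lacroix \cite{DL}. They proved it in a distributional form for cylinder sets, and their proof also combines a pigeonhole bound with the randomness of the next symbols. We are not aware of an earlier Khintchine-type statement of this kind.

\smallskip

The paper is organized as follows. In \S\ref{series} we collect elementary facts about the sets $D_\mu(\psi)$. In \S\ref{tubes} we recall what is needed from Pesin theory and construct the tubes, and in \S\ref{holes} we prove the disjointness of the holes. Theorems \ref{thmSRB} and \ref{thmall} are proved in \S\ref{proofs}. In \S\ref{towers} we deduce Theorem \ref{thmhyp} from a statement about towers, which also applies to non-invertible maps. The last section contains examples. The notation $a\lesssim b$ means that $a/b$ is bounded above by a constant, and $a\asymp b$ means that $a\lesssim b\lesssim a$.

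\section{More about the sets $D_\mu(\psi)$}\label{series}

In this section $\mu$ is a compactly supported probability measure on $\R^D$, balls are open and Euclidean, and $\psi$ is an approximation function. We use two consequences of the Besicovitch differentiation theorem \cite[Chapter 2]{Ma}. First, for any Borel set $K$,
$$\frac{\mu\big(K\cap B(x,r)\big)}{\mu\big(B(x,r)\big)}\to1\quad\text{as }r\to0,\text{ for almost every }x\in K.$$
Second, if $\mu$ is carried by a smooth submanifold of dimension $\delta$, then
\begin{equation}\label{lowerdens}
\liminf_{r\to0}r^{-\delta}\mu\big(B(x,r)\big)>0\quad\text{for almost every }x.
\end{equation}
In particular, for any $\mu$ almost every $x$ satisfies
\begin{equation}\label{lower}
\mu\big(B(x,r)\big)\ge r^{D+1}\quad\text{for all small }r.
\end{equation}
For a Borel set $K$ put
$$I_K(r):=\int_K\mu\big(K\cap B(x,r)\big)\,d\mu(x).$$
The following lemma plays the role of Cassels' scaling lemma \cite{Ca}. It does not require $\mu$ to be doubling.

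\begin{lemma}\label{scaling}
Let $t>0$.
\begin{itemize}
\item[(i)] If $\sum_nI_K\big(\psi(n)\big)<\infty$, then $\mu\big(K\cap D_\mu(t\psi)\big)=0$.
\item[(ii)] The sets $D_\mu(t\psi)$ and $D_\mu(\psi)$ differ by a null set.
\end{itemize}
\end{lemma}

\begin{proof}
Partition $\R^D$ into congruent cubes $Q$ of diameter $r/2$. The number of cubes within distance $tr$ of a given one is bounded in terms of $t$ and $D$. Summing over such pairs $Q,Q'$ and using $2ab\le a^2+b^2$, we get
$$I_K(tr)\le\sum_{Q,Q'}\mu(K\cap Q)\mu(K\cap Q')\lesssim\sum_Q\mu(K\cap Q)^2\le I_K(r).$$
Under the hypothesis of (i), the series $\sum_n\mu\big(K\cap B(x,t\psi(n))\big)$ is therefore integrable over $K$, and so converges almost everywhere on $K$. At a density point of $K$ it converges together with $\sum_n\mu\big(B(x,t\psi(n))\big)$. This proves (i).

Apply (i) to the sets $K=\{x:\sum_n\mu(B(x,\psi(n)))\le q\}$, $q\in\N$. It shows that $D_\mu(t\psi)\smallsetminus D_\mu(\psi)$ is null. The other inclusion follows by symmetry.
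\end{proof}

For the rest of the paper we set $b:=1/(D+1)$.

\begin{lemma}\label{poly}
Suppose that $x$ satisfies \eqref{lower}, that $(s_n)$ is non-increasing, and that $\sum_n\mu\big(B(x,s_n)\big)=\infty$. Then for any $c>0$
$$\sum_n\mu\big(B(x,\min\{s_n,cn^{-b}\})\big)=\infty.$$
\end{lemma}

\begin{proof}
Put $a_n=\mu\big(B(x,s_n)\big)$. For large $n$ the $n$th term is at least $\min\{a_n,c^{D+1}/n\}$. By Cauchy's condensation test $\sum_k2^ka_{2^k}=\infty$, hence $\sum_k\min\{2^ka_{2^k},c^{D+1}\}=\infty$. Now apply the test again.
\end{proof}

We also need the inequality behind Khintchine's recurrence theorem.

\begin{lemma}\label{khin}
If $T$ preserves $\mu$, then for any measurable $A$ and any $N\ge0$
$$\sum_{n=1}^N\mu(A\cap T^{-n}A)\ge\tfrac12\big(N\mu(A)^2-\mu(A)\big).$$
\end{lemma}

\begin{proof}
Let $S=\sum_{i=0}^N1_A\circ T^i$. Then
\[
(N+1)^2\mu(A)^2\le\int S^2\,d\mu\le(N+1)\Big(\mu(A)+2\sum_{n=1}^N\mu(A\cap T^{-n}A)\Big).\qedhere
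\]
\end{proof}

Now fix a smooth embedding $M\subset\R^D$. The distance $d$ is bi-Lipschitz equivalent to the Euclidean distance $|x-y|$. By Lemma \ref{scaling}(ii), none of our three theorems is affected by passing from one to the other. From now on we use the Euclidean distance, and we give $M$ the induced Riemannian metric.

\section{Unstable manifolds and tubes}\label{tubes}

In this section and the next, $\mu$ is an ergodic SRB measure. Let $E^u(y)\subset\R^D$ be the sum of the Oseledets spaces with positive exponents, and let $u\ge1$ be its dimension. Let $\Pi_y$ be the orthogonal projection of $\R^D$ onto $E^u(y)^\perp$. We write $W^u(y)$ for the unstable manifold of $y$, $d^u$ for its intrinsic distance, and $B^u(y,s)$ for open balls in this distance. We rely on the following known facts.

\begin{itemize}
\item For almost every $y$, a neighbourhood of $y$ in $W^u(y)$ is the graph of a map with H\"older derivative, defined on a ball in $E^u(y)$. It is tangent to $E^u(y)$ at $y$, and is contracted exponentially by $T^{-n}$ \cite[Chapter 7]{BP}.
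\item There is a measurable partition $\xi$ such that, for almost every $y$, the atom $\xi(y)$ lies in $W^u(y)$ and contains a neighbourhood of $y$ in $W^u(y)$. The conditional measure $\mu_y$ on $\xi(y)$ has a positive continuous density with respect to the volume of $W^u(y)$ \cite[Lemma 3.1.1 and Corollary 6.1.4]{LY1}.
\item By a theorem of Brin, $E^u$ is H\"older continuous on sets of measure arbitrarily close to $1$; see \cite[\S5.3]{BP} and \cite{ABF}.
\end{itemize}

The constants in the first two statements depend measurably on $y$. Consequently there are Borel sets $\Lambda$ of measure arbitrarily close to $1$, each with constants $L\ge1$, $\lambda>0$, $\rho_0>0$ and $0<\alpha\le1$, such that the following holds for all $y,y'\in\Lambda$.

\begin{itemize}
\item[(U1)] $B^u(y,\rho_0)\subset\xi(y)$, and $L^{-1}s^u\le\mu_y\big(B^u(z,s)\big)\le Ls^u$ whenever $z\in W^u(y)$ and $d^u(y,z)+s\le\rho_0$.
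\smallskip
\item[(U2)] If $z\in B^u(y,\rho_0)$, then $|z-y|\le d^u(y,z)\le2|z-y|$, and
$$|T^{-n}z-T^{-n}y|\le Le^{-\lambda n}d^u(y,z)\quad\text{for all }n\ge0.$$
\item[(U3)] If $z\in B^u(y,\rho_0)$, then $|\Pi_y(z-y)|\le L|z-y|^{1+\alpha}$. If $v\in E^u(y)$ and $|v|<\rho_0/2$, then there is $w\in W^u(y)$ with $d^u(y,w)\le2|v|$ and $|w-y-v|\le L|v|^{1+\alpha}$.
\smallskip
\item[(U4)] $\|\Pi_y-\Pi_{y'}\|\le L|y-y'|^\alpha$.
\end{itemize}

Fix such a set $\Lambda$. All the estimates along unstable manifolds will come from one covering argument.

\begin{lemma}\label{compare}
Let $F\subset\Lambda$ and $G\subset M$ be Borel sets, let $0<s\le\rho_0/2$, and let $a_1,a_2>0$. Suppose that for every $y\in F$
$$\mu_y\big(G\cap B^u(y,s)\big)\ge a_1\quad\text{and}\quad\mu_y\big(F\cap B^u(y,2s)\big)\le a_2.$$
Then $a_1\mu(F)\le a_2\mu(G)$.
\end{lemma}

\begin{proof}
In an atom of $\xi$ which meets $F$, choose a maximal family of points $y_i\in F$ at mutual $d^u$-distance at least $2s$. The balls $B^u(y_i,s)$ are disjoint, so the family has finite cardinality $q$, and the conditional measure of $G$ is at least $qa_1$. The balls $B^u(y_i,2s)$ cover the part of $F$ lying in the atom, so the conditional measure of $F$ is at most $qa_2$. Integrating over the atoms gives the claim.
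\end{proof}

As a first application we rule out very fast returns; compare \cite{STV}.

\begin{lemma}\label{short}
For almost every $y\in\Lambda$ one has $\inf_{j\ge1}j^2|T^{-j}y-y|>0$.
\end{lemma}

\begin{proof}
Let $F_j=\{y\in\Lambda:|T^{-j}y-y|<j^{-2}\}$. If $y\in F_j$ and $z\in F_j\cap B^u(y,\rho_0)$, then by (U2)
$$d^u(y,z)\le2|z-y|<4j^{-2}+2Le^{-\lambda j}d^u(y,z).$$
So $d^u(y,z)<8j^{-2}$ when $j$ is large. Lemma \ref{compare} with $F=F_j$, $G=M$ and $s=\rho_0/2$, together with (U1), gives $\mu(F_j)\lesssim j^{-2u}$. Hence almost every point lies in only finitely many $F_j$. Finally, periodic points form a null set, since $\mu$ is ergodic and has no atoms.
\end{proof}

After removing from $\Lambda$ a set of arbitrarily small measure and increasing $L$, we may thus also assume:
\begin{itemize}
\item[(U5)] $|T^{-j}y-y|\ge L^{-1}j^{-2}$ for all $y\in\Lambda$ and $j\ge1$.
\end{itemize}

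Now we cut $\Lambda$ into tubes which are much longer than they are wide. Put
$$\eta:=\frac{\alpha}{2(1+\alpha)}\le\frac14,\qquad\rho=\rho(r):=r^{1-\eta}.$$
Then $r/\rho=r^\eta$, while $\rho^{1+\alpha}=r^{1+\alpha/2}=o(r)$ as $r\to0$. By (U4), uniformly in $y,y'\in\Lambda$ and $v\in\R^D$,
\begin{equation}\label{parallel}
|\Pi_yv-\Pi_{y'}v|=o(r)\quad\text{if }|y-y'|\le3\rho\text{ and }|v|\le3\rho.
\end{equation}
Partition $\R^D$ into congruent cubes $Q$ of diameter $\rho/4$. For each $Q$ meeting $\Lambda$, choose a point $p\in\Lambda\cap Q$ and put $\Pi_Q:=\Pi_p$. Partition the range of $\Pi_Q$ into congruent cubes $S$ of diameter $r/20$. The non-empty sets
$$J=\Lambda\cap Q\cap\Pi_Q^{-1}(S)$$
form a finite partition $\mathcal J_r$ of $\Lambda$, whose elements we call \textsl{tubes}.

\begin{lemma}\label{slide}
If $r$ is small and $x,y$ lie in the same tube of $\mathcal J_r$, then $B^u(y,\rho)$ meets $B(x,r/8)$.
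\end{lemma}

\begin{proof}
By \eqref{parallel}, $|\Pi_y(x-y)|\le r/20+o(r)$. The vector $v=(x-y)-\Pi_y(x-y)$ lies in $E^u(y)$ and has length at most $\rho/4$. The point $w$ given by (U3) satisfies $d^u(y,w)\le\rho/2$ and
\[
|w-x|\le|w-y-v|+|\Pi_y(x-y)|\le r/20+o(r).\qedhere
\]
\end{proof}

The next lemma says that, in mean square, a tube is heavier than a ball of radius $r$ by the expected factor $(\rho/r)^u$.

\begin{lemma}\label{heavy}
Any Borel set $K\subset\Lambda$ of positive measure has a Borel subset $K'$ of positive measure such that, for all small $r$,
$$I_{K'}(r)\lesssim r^{\eta u}\sum_{J\in\mathcal J_r}\mu(K\cap J)^2,$$
with a constant independent of $r$.
\end{lemma}

\begin{proof}
By (U1) and the Lebesgue density theorem on unstable manifolds, there are $s_0>0$ and $K'\subset K$ of positive measure such that
$$\mu_y\big(K\cap B^u(y,s)\big)\ge(2L)^{-1}s^u\quad\text{for all }y\in K'\text{ and }s<s_0.$$
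For $x\in\Lambda$ let
$$V(x):=\{z\in M:|z-x|\le2\rho,\ |\Pi_x(z-x)|\le2r\},$$
and consider the set $F=K'\cap B(x,r)$. If $y\in F$ and $z\in B^u(y,\rho)$, then $|z-x|\le2\rho$, and by (U3) and \eqref{parallel}
$$|\Pi_x(z-x)|\le|\Pi_y(z-y)|+o(r)+|y-x|\le r+o(r).$$
Thus $B^u(y,\rho)\subset V(x)$. On the other hand, $F\cap B^u(y,2\rho)\subset B^u(y,4r)$ by (U2). Apply Lemma \ref{compare} with $G=K\cap V(x)$, $s=\rho$, $a_1=(2L)^{-1}\rho^u$ and $a_2=L(4r)^u$. We obtain
\begin{equation}\label{balltube}
\mu\big(K'\cap B(x,r)\big)\lesssim r^{\eta u}\mu\big(K\cap V(x)\big).
\end{equation}

Write $J\sim J'$ if there are $x\in J$ and $z\in J'$ with
$$|z-x|\le2\rho,\qquad|\Pi_x(z-x)|\le3r,\qquad|\Pi_z(z-x)|\le3r.$$
This relation is symmetric. By \eqref{parallel} it holds whenever $J'$ meets $V(x)$ for some $x\in J$.

We claim that each tube $J$ is related to a bounded number of tubes. Let $J\subset Q$, and fix $x_0\in J$. Suppose that $J'=\Lambda\cap Q'\cap\Pi_{Q'}^{-1}(S')$ is related to $J$ through points $x,z$. Then $Q'$ is within distance $2\rho$ of $Q$, which leaves boundedly many choices for $Q'$. Moreover, by \eqref{parallel},
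$$|\Pi_{Q'}(z-x_0)|\le|\Pi_z(z-x)|+|\Pi_Q(x-x_0)|+o(r)\le4r.$$
So $S'$ is within distance $4r$ of $\Pi_{Q'}x_0$, which leaves boundedly many choices for $S'$. This proves the claim.

Integrating \eqref{balltube} over $x\in K'$, we conclude that
\[
I_{K'}(r)\lesssim r^{\eta u}\sum_{J\sim J'}\mu(K\cap J)\mu(K\cap J')\lesssim r^{\eta u}\sum_J\mu(K\cap J)^2.\qedhere
\]
\end{proof}

\section{A disjointness estimate}\label{holes}

The following proposition is the heart of the paper. It shows that a set of points without true returns can have only few near misses.

\begin{proposition}\label{key}
Let $\psi$ be an approximation function with $\psi(n)\le n^{-b}$, and put $\rho_n:=\psi(n)^{1-\eta}$. Let $K\subset M$ be a set such that, for some $n_0$,
\begin{equation}\label{noreturn}
|T^nx-x|\ge\psi(n)\quad\text{for all }x\in K\text{ and }n\ge n_0.
\end{equation}
Let $E_n\subset K\cap T^{-n}\Lambda$ be Borel sets such that
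\begin{equation}\label{nearmiss}
B^u(T^nx,\rho_n)\cap B\big(x,\psi(n)/8\big)\ne\varnothing\quad\text{for all }x\in E_n.
\end{equation}
Then $\sum_n\psi(n)^{\eta u}\mu(E_n)<\infty$.
\end{proposition}

\begin{proof}
Put $\ell_n:=\lceil\lambda^{-1}\log(8Ln^2)\rceil$, and note that $\psi(n)\le\rho_n\le n^{-b/2}$. Choose $n_1\ge n_0$ such that for all $n\ge n_1$
\begin{equation}\label{n1}
4\rho_n\le\rho_0,\qquad\ell_n\le n/2,\qquad4L\rho_n+(n/2)^{-b}<L^{-1}\ell_n^{-2}.
\end{equation}
The terms with $\psi(n)^\eta<n^{-2}$ have a finite sum. So it is enough to sum over
$$\mathcal N:=\{n\ge n_1:\psi(n)^\eta\ge n^{-2}\}.$$
For $n\in\mathcal N$ we have $\rho_n\le n^2\psi(n)$, and therefore
\begin{equation}\label{forget}
2Le^{-\lambda j}\rho_n\le\psi(n)/4\quad\text{for all }j\ge\ell_n.
\end{equation}

For $n\in\mathcal N$ define the \textsl{hole} $H_n$ to be the set of $z\in M$ such that
\begin{equation}\label{H1}
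|T^nz-z|<\psi(n)/2
\end{equation}
and such that, for some $x\in E_n$,
\begin{equation}\label{H2}
|T^iz-T^ix|<2Le^{-\lambda(n-i)}\rho_n\quad\text{for all }0\le i\le n.
\end{equation}
This set is open. By \eqref{forget}, the case $i=0$ of \eqref{H2} implies
\begin{equation}\label{H3}
|z-x|<\psi(n)/4.
\end{equation}

\smallskip
\underline{Step 1}: $\mu(H_n)\gtrsim\psi(n)^{\eta u}\mu(E_n)$.
\smallskip

Let $x\in E_n$ and $y=T^nx$, and take a point $w$ in the intersection \eqref{nearmiss}. Let
$$w'\in B^u\big(w,\psi(n)/8\big)\subset B^u(y,2\rho_n),$$
and put $z=T^{-n}w'$. By (U2), $z$ satisfies \eqref{H2}, and hence \eqref{H3}. Also $|T^nz-x|=|w'-x|<\psi(n)/4$, so \eqref{H1} holds and $z\in H_n$. Thus, by (U1),
$$\mu_y\big(T^nH_n\cap B^u(y,2\rho_n)\big)\ge L^{-1}\big(\psi(n)/8\big)^u\quad\text{for all }y\in T^nE_n.$$
Apply Lemma \ref{compare} with $F=T^nE_n$, $G=T^nH_n$, $s=2\rho_n$ and $a_2=L(4\rho_n)^u$. Since $\mu$ is invariant, we get
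$$\mu(H_n)\ge L^{-2}32^{-u}\psi(n)^{\eta u}\mu(E_n).$$

\smallskip
\underline{Step 2}: the sets $H_n$, $n\in\mathcal N$, are pairwise disjoint.
\smallskip

Suppose that $z\in H_m\cap H_n$ with $m<n$, and put $j=n-m$. Let $x\in E_n$ be a point satisfying \eqref{H2} for the index $n$.

If $j\ge\ell_n$, then $|T^mx-T^mz|<\psi(n)/4$ by \eqref{H2} and \eqref{forget}. Using \eqref{H1} for the index $m$, and \eqref{H3}, we find
\begin{align*}
|T^mx-x|&\le|T^mx-T^mz|+|T^mz-z|+|z-x|\\
&<\frac{\psi(n)}4+\frac{\psi(m)}2+\frac{\psi(n)}4\le\psi(m).
\end{align*}
This contradicts \eqref{noreturn}.

If $j<\ell_n$, then $m\ge n/2$. The point $y=T^nx$ lies in $\Lambda$, and
\begin{align*}
|T^{-j}y-y|&\le|T^mx-T^mz|+|T^mz-z|+|z-T^nz|+|T^nz-T^nx|\\
&\le4L\rho_n+\psi(m)\underset{\eqref{n1}}<L^{-1}j^{-2}.
\end{align*}
This contradicts (U5).

\smallskip
By Step 2, $\sum_{n\in\mathcal N}\mu(H_n)\le1$, and Step 1 finishes the proof.
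\end{proof}

\section{Proof of Theorems \ref{thmSRB} and \ref{thmall}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thmSRB}]
It suffices to show that $D_\mu(\psi)\smallsetminus R_T(\psi)$ is null for every approximation function $\psi$. Indeed, applying this to $\psi/q$ for all $q\in\N$ and using Lemma \ref{scaling}(ii) gives \eqref{zero}. Replacing $\psi(n)$ by $\min\{\psi(n),n^{-b}\}$ can only shrink $R_T(\psi)$, and by Lemma \ref{poly} it changes $D_\mu(\psi)$ by a null set. So we may assume that $\psi(n)\le n^{-b}$.

Suppose that $D_\mu(\psi)\smallsetminus R_T(\psi)$ has positive measure. Then we can find a set $\Lambda$ satisfying (U1)--(U5), and a Borel set $K\subset\Lambda\cap D_\mu(\psi)$ of positive measure satisfying \eqref{noreturn}. Let $K'\subset K$ be given by Lemma \ref{heavy}. Put
$$r_k:=2^{-k},\qquad N_k:=\#\{n\in\N:\psi(n)\ge r_k\},$$
so that $\psi(n)\ge r_k$ if and only if $n\le N_k$. Below $k$ runs over the integers $k\ge k_0$, where $k_0$ is so large that Lemmas \ref{slide} and \ref{heavy} apply to $r=r_k$. Define
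$$E_{n,k}:=\bigcup_{J\in\mathcal J_{r_k}}(K\cap J)\cap T^{-n}(K\cap J),\qquad E_n:=\bigcup_{k:\,r_k\le\psi(n)}E_{n,k}.$$
By Lemma \ref{slide}, and since $\rho(r)$ increases with $r$, the sets $E_n$ satisfy \eqref{nearmiss}. Proposition \ref{key} therefore gives
\begin{equation}\label{upper}
\sum_kr_k^{\eta u}\sum_{n=1}^{N_k}\mu(E_{n,k})\le\sum_n\mu(E_n)\sum_{k:\,r_k\le\psi(n)}r_k^{\eta u}\lesssim\sum_n\psi(n)^{\eta u}\mu(E_n)<\infty.
\end{equation}
On the other hand, Lemma \ref{khin} applied to each of the disjoint sets $K\cap J$ shows that
$$N_k\sum_{J\in\mathcal J_{r_k}}\mu(K\cap J)^2\le1+2\sum_{n=1}^{N_k}\mu(E_{n,k}).$$
Multiply by $r_k^{\eta u}$ and sum over $k$. In view of Lemma \ref{heavy}, \eqref{upper} and the convergence of $\sum_kr_k^{\eta u}$, we obtain
$$\sum_kN_kI_{K'}(r_k)<\infty.$$
There are at most $N_k$ integers $n$ with $r_k\le\psi(n)<2r_k$, and for each of them $I_{K'}\big(\psi(n)/2\big)\le I_{K'}(r_k)$. Hence $\sum_nI_{K'}\big(\psi(n)/2\big)<\infty$. By Lemma \ref{scaling}(i), $K'\cap D_\mu(\psi)$ is null. This is a contradiction, because $K'\subset D_\mu(\psi)$ has positive measure.
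\end{proof}

\begin{remark}
Unstable manifolds entered the proof only through (U1)--(U4). So the theorem holds equally for ergodic Gibbs $u$-states of partially hyperbolic $C^2$ diffeomorphisms, with strong unstable manifolds in place of $W^u$.
\end{remark}

For Theorem \ref{thmall} we need the following results of Ledrappier and Young. Let $\mu$ be ergodic, with Lyapunov exponents $\lambda_i$ of multiplicities $m_i$. By \cite[Theorems C$'$ and F]{LY2}, there are numbers $0\le\gamma_i\le m_i$, with $\gamma_i=m_i$ if $\lambda_i=0$, such that
\begin{equation}\label{LY}
h_\mu(T)=\sum_{\lambda_i>0}\lambda_i\gamma_i=\sum_{\lambda_i<0}|\lambda_i|\gamma_i,
\end{equation}
and such that for almost every $x$
\begin{equation}\label{LYdim}
\limsup_{r\to0}\frac{\log\mu\big(B(x,r)\big)}{\log r}\le\sum_i\gamma_i.
\end{equation}
By \cite[Theorem A]{LY1}, if $h_\mu(T)=\sum_{\lambda_i>0}\lambda_im_i>0$, then $\mu$ is an SRB measure.

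\begin{proof}[Proof of Theorem \ref{thmall}]
The set of points which have a non-zero exponent and violate \eqref{zero} is Borel. By ergodic decomposition we may thus assume that $\mu$ is ergodic and has a non-zero exponent.

\smallskip
\underline{Case (i)}: $\sum_i\gamma_i=\delta$. Then $\gamma_i=m_i$ for all $i$. One of the two sums in \eqref{LY} is positive, hence both are, and $\mu$ is an SRB measure. By \eqref{lowerdens}, $D_\mu(\psi)$ has full measure, and Theorem \ref{thmSRB} applies.

\smallskip
\underline{Case (ii)}: $\sum_i\gamma_i<\delta$. Fix $\gamma$ with $\sum_i\gamma_i<\gamma<\delta$, and suppose that \eqref{zero} fails on a set of positive measure. The points of this set are not periodic. So, by \eqref{LYdim}, there are $c,r_0>0$ and a Borel set $K$ of positive measure such that for all $x\in K$
$$|T^nx-x|\ge c\psi(n)\ \text{ for all }n\ge1,\qquad\mu\big(B(x,r)\big)\ge r^\gamma\ \text{ for all }r<r_0.$$
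Let $N$ be large and $r=c\psi(N)$. An $r/2$-separated subset of $K$ has at most $(4/r)^\gamma$ points, so $K$ is covered by that many balls of radius $r/2$. If $A$ is the part of $K$ in one of these balls, then $A,T^{-1}A,\dots,T^{-N}A$ are pairwise disjoint, whence $\mu(A)\le1/N$. Thus $\mu(K)\le(4/r)^\gamma/N$, that is, $\psi(N)\lesssim N^{-1/\gamma}$. This contradicts the divergence of $\sum_n\psi(n)^\delta$.
\end{proof}

\section{Proof of Theorem \ref{thmhyp}}\label{towers}

In this section we work with a compact set $X\subset\R^D$ and a Borel map $T:X\to X$ preserving a probability measure $\mu$. The following structure is a variant of Young's towers \cite{Y}, with no condition on the tail of the return time.

Let $\mathcal A$ be a countable set, $\sigma$ the shift on $\mathcal A^\Z$, and $m$ a $\sigma$-invariant probability measure. Let $\Sigma$ be an invariant Borel set of full measure; all sequences below are taken from $\Sigma$. Let $\pi:\Sigma\to X$ be a Borel map, and let $\tau:\mathcal A\to\N$ satisfy $\bar\tau:=\int\tau(\omega_0)\,dm<\infty$. We say that these data form a \textsl{tower} for $(X,\mu,T)$ if there are $C\ge1$ and $0<\theta<1$ with the following properties.

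\begin{itemize}
\item[(T1)] $C^{-1}m[v]m[w]\le m[vw]\le Cm[v]m[w]$ for all finite words $v,w$, where $[v]$ denotes the cylinder given by $v$.
\smallskip
\item[(T2)] $\pi(\sigma\omega)=T^{\tau(\omega_0)}\pi(\omega)$, and for every Borel set $E\subset X$
$$\mu(E)=\bar\tau^{-1}\int\#\{0\le i<\tau(\omega_0):T^i\pi(\omega)\in E\}\,dm(\omega).$$
\item[(T3)] If $\omega$ and $\omega'$ agree on $[-k,k]$, then $|T^i\pi(\omega)-T^i\pi(\omega')|\le C\theta^k$ for all $0\le i<\tau(\omega_0)$.
\end{itemize}

Property (T1) implies that $m$ is ergodic, and that
\begin{equation}\label{qb}
C^{-1}m(P)m(F)\le m(P\cap F)\le Cm(P)m(F)
\end{equation}
whenever, for some $t$, the set $P$ depends on the coordinates $\le t$ and $F$ on the coordinates $>t$.

\begin{theorem}\label{thmtower}
Suppose that $(X,\mu,T)$ has a tower, and that $\mu$-almost every $y$ satisfies
\begin{equation}\label{posdim}
\mu\big(B(y,r)\big)\le r^\kappa\quad\text{for some }\kappa=\kappa(y)>0\text{ and all small }r.
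\end{equation}
Then the conclusion of Theorem \ref{thmhyp} holds for $(X,\mu,T)$.
\end{theorem}

Write $O(\omega):=\{T^i\pi(\omega):0\le i<\tau(\omega_0)\}$. By (T2),
\begin{equation}\label{hit}
m\{\omega:O(\omega)\cap E\ne\varnothing\}\le\bar\tau\mu(E).
\end{equation}
Call a map $\phi:\Sigma\to X$ \textsl{H\"older} if, after increasing $C$ and $\theta<1$ if necessary, $|\phi(\omega)-\phi(\omega')|\le C\theta^k$ whenever $\omega$ and $\omega'$ agree on $[-k,k]$. By (T3), the maps
$$\phi_i(\omega):=T^{\min\{i,\,\tau(\omega_0)-1\}}\pi(\omega),\qquad i\ge0,$$
are H\"older. We begin with the convergence part.

\begin{proposition}\label{conv}
Let $\phi$ be H\"older, and let $r_k>0$. For almost every $\omega$, if $y=\phi(\omega)$ satisfies \eqref{posdim} and $\sum_k\mu\big(B(y,2r_k)\big)<\infty$, then $\dist\big(y,O(\sigma^k\omega)\big)\ge r_k$ for all large $k$.
\end{proposition}

\begin{proof}
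Let $A_k$ be the set of $\omega$ with $\dist\big(\phi(\omega),O(\sigma^k\omega)\big)<r_k$. Put $l=\lfloor k/3\rfloor$ and $\vre_k=C\theta^l$, and let $\mathcal P_k$ be the partition into cylinders over $[-l,l]$.

Take $P\in\mathcal P_k$ and $\omega^*\in P$. Let $F$ be the union of the cylinders over $[k-l,k+l]$ which meet $P\cap A_k$. For every $\omega\in F$, the set $O(\sigma^k\omega)$ meets $B\big(\phi(\omega^*),r_k+2\vre_k\big)$. Since $P\cap A_k\subset P\cap F$, it follows from \eqref{qb} and \eqref{hit} that
$$m(P\cap A_k)\le C\bar\tau\,m(P)\,w_k(P),\qquad w_k(P):=\inf_{\omega^*\in P}\mu\big(B(\phi(\omega^*),r_k+2\vre_k)\big).$$
Regard $w_k$ as a function on $\Sigma$, fix $q\in\N$, and let $S_k=\{w_1+\dots+w_k\le q\}$. The set $S_k$ is a union of elements of $\mathcal P_k$, so
$$\sum_km(A_k\cap S_k)\le C\bar\tau\int\sum_kw_k1_{S_k}\,dm\le C\bar\tau q.$$
As $q$ is arbitrary, almost every $\omega$ with $\sum_kw_k(\omega)<\infty$ lies in only finitely many $A_k$. Finally,
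$$w_k(\omega)\le\mu\big(B(y,2r_k)\big)+\mu\big(B(y,4\vre_k)\big),$$
and the last term is summable by \eqref{posdim}.
\end{proof}

For $L\in\N$ define
$$G_L:=\big\{\omega:\tau(\omega_0)\le L,\ \dist\big(O(\omega),O(\sigma^j\omega)\big)\ge j^{-L}\text{ for all }j\ge L\big\},$$
and let $\mu_L$ be the measure obtained by restricting the integral in (T2) to $G_L$.

\begin{corollary}\label{good}
Under the assumptions of Theorem \ref{thmtower}, $\mu$-almost every $y$ satisfies
\begin{equation}\label{gooddens}
\liminf_{r\to0}\frac{\mu_L\big(B(y,r)\big)}{\mu\big(B(y,r)\big)}>0\quad\text{for some }L\in\N.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{hit}, for almost every $\omega$ all of the finitely many points $y\in O(\omega)$ satisfy \eqref{posdim}. For these points $\sum_k\mu\big(B(y,2k^{-q})\big)<\infty$ once the integer $q$ is large. Apply Proposition \ref{conv} to all the maps $\phi_i$ and all the sequences $r_k=k^{-q}$. It shows that the increasing union of the sets $G_L$ has full measure. Hence $d\mu_L/d\mu$ increases to $1$ almost everywhere, and \eqref{gooddens} follows from the differentiation theorem.
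\end{proof}

The divergence part is again proved by constructing holes.

\begin{proposition}\label{div}
Let $\phi$ be H\"older, and let $(r_k)$ be non-increasing with $0<r_k\le k^{-b}$. For almost every $\omega$, if $y=\phi(\omega)$ satisfies \eqref{posdim}, \eqref{gooddens} and $\sum_k\mu\big(B(y,r_k/4)\big)=\infty$, then $\dist\big(y,O(\sigma^k\omega)\big)<r_k$ for infinitely many $k$.
\end{proposition}

\begin{proof}
Fix $L,k_0\in\N$, and let
$$K:=\big\{\omega:\dist\big(\phi(\omega),O(\sigma^k\omega)\big)\ge r_k\text{ for all }k\ge k_0\big\}.$$
Put $l_k=\lceil(\log k)^2\rceil$ and $\vre_k=C\theta^{l_k}$. Let $\mathcal N=\{k\ge k_1:r_k\ge8\vre_k\}$, where $k_1\ge k_0$ is large. For $k\in\mathcal N$ let $H_k$ be the set of $\omega$ such that
\begin{itemize}
\item[(a)] $\omega$ agrees with some point of $K$ on $[-l_k,k-l_k-1]$;
\item[(b)] $\sigma^k\omega$ agrees with some point of $G_L$ on $[-l_k,4l_k]$;
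\item[(c)] $\dist\big(\phi(\omega),O(\sigma^k\omega)\big)<r_k/2$.
\end{itemize}

We claim that $H_k\cap H_{k'}=\varnothing$ if $j:=k'-k\ge L$. Suppose that $\omega$ lies in both sets. If $j>l_k+l_{k'}$, then by (a) for $k'$ there is $\omega'\in K$ which agrees with $\omega$ on $[-l_k,k+l_k]$. By (c) for $k$,
$$\dist\big(\phi(\omega'),O(\sigma^k\omega')\big)<r_k/2+2\vre_k<r_k,$$
contrary to the definition of $K$. If $j\le l_k+l_{k'}$, then $k'\le2k$ and $j\le3l_k$, since $k_1$ is large. Let $\zeta\in G_L$ be given by (b) for $k$. Using (c) for both indices, we get
$$(3l_k)^{-L}\le\dist\big(O(\zeta),O(\sigma^j\zeta)\big)\le r_k+2\vre_k\le2k^{-b},$$
which is false for large $k$. This proves the claim, and so
\begin{equation}\label{overlap}
\sum_{k\in\mathcal N}m(H_k)\le L.
\end{equation}

To bound $m(H_k)$ from below, let $P$ be a cylinder over $[-l_k,k-l_k-1]$ containing a point $\omega^*\in K$. Put $B=B\big(\phi(\omega^*),r_k/4\big)$. Let $F$ be the union of the cylinders over $[-l_k,4l_k]$ which contain a point $\zeta\in G_L$ with $O(\zeta)\cap B\ne\varnothing$. Since $\tau(\zeta_0)\le L$ on $G_L$, we have $m(F)\ge\mu_L(B)/L$. Also $P\cap\sigma^{-k}F\subset H_k$, because $r_k/4+2\vre_k\le r_k/2$. Thus, by \eqref{qb},
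$$m(P\cap H_k)\ge(CL)^{-1}m(P)\,\mu_L\big(B(\phi(\omega^*),r_k/4)\big).$$
This holds for every $\omega^*\in P\cap K$. Summing over $P$ and using \eqref{overlap}, we obtain
$$\int_K\sum_{k\in\mathcal N}\mu_L\big(B(\phi(\omega),r_k/4)\big)\,dm(\omega)\le CL^2.$$
So the sum under the integral is finite for almost every $\omega\in K$. If $y=\phi(\omega)$ satisfies \eqref{posdim}, the terms with $k\notin\mathcal N$ also have a finite sum, as $\vre_k$ decays faster than any power of $k$. Since $L$ is arbitrary, \eqref{gooddens} now gives $\sum_k\mu\big(B(y,r_k/4)\big)<\infty$. Since $k_0$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtower}]
Let $Y$ be the set of points which satisfy \eqref{lower}, \eqref{posdim} and \eqref{gooddens}, and which belong either to all or to none of the sets $D_\mu(t\psi)$, $t>0$. It has full measure by Lemma \ref{scaling} and Corollary \ref{good}, and it does not change when $\psi$ is multiplied by a constant. So it is enough to prove that, for almost every $x\in f^{-1}(Y)$,
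$$x\in R^f_T(\psi)\iff f(x)\in D_\mu(\psi).$$
We may assume that $f$ is H\"older. By (T2), we need only treat $x=T^i\pi(\omega)$ for a fixed $i$ and almost every $\omega$ with $\tau(\omega_0)>i$. Then $y:=f(x)=\phi(\omega)$ for the H\"older map $\phi=f\circ\phi_i$.

Put $t_k=\tau(\omega_0)+\dots+\tau(\omega_{k-1})-i$, so that
$$O(\sigma^k\omega)=\{T^nx:t_k\le n<t_{k+1}\}\quad\text{for }k\ge1.$$
Fix an integer $q>\bar\tau$. By the ergodic theorem, $k\le t_k<t_{k+1}\le qk$ for all large $k$. Hence
$$\psi(qk)\le\psi(n)\le\psi(k)\quad\text{for }t_k\le n<t_{k+1}.$$

If $y\in Y\smallsetminus D_\mu(\psi)$, then Proposition \ref{conv} with $r_k=\psi(k)$ shows that $x\notin R_T^f(\psi)$. If $y\in Y\cap D_\mu(\psi)$, then $\sum_k\mu\big(B(y,\psi(qk)/4)\big)=\infty$, by the definition of $Y$ and the monotonicity of $\psi$. In view of Lemma \ref{poly}, Proposition \ref{div} applies with $r_k=\min\{\psi(qk),k^{-b}\}$, and it shows that $x\in R_T^f(\psi)$.
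\end{proof}

To construct towers for diffeomorphisms we use two results from symbolic dynamics.

\begin{itemize}
\item (Ben Ovadia \cite[\S0.1]{BO}.) For any ergodic hyperbolic measure $\mu$ of positive entropy there are a countable Markov shift $\hat\Sigma$ and a H\"older map $\hat\pi:\hat\Sigma\to M$ semiconjugating the shift to $T$. The measure $\mu$ is the image of an ergodic measure $\hat\mu$, and $\hat\pi$ preserves the entropy of every ergodic measure. Moreover, the unstable space at $\hat\pi(v)$ is a H\"older function of $v\in\hat\Sigma$; see \cite[Proposition 7.7]{ALP}.
\item (Sarig \cite[Corollary 3.2 and \S3.2]{Sa}.) Let $\nu$ be an equilibrium measure of a bounded H\"older potential of finite pressure on a topologically mixing countable Markov shift, and let $a$ be a state. Then
\begin{equation}\label{sarig}
\nu[vw]\asymp\nu[v]\nu[w]
\end{equation}
uniformly over admissible words $vw$ in which $w$ begins with $a$.
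\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmhyp}]
In both cases $h_\mu(T)>0$. Since $T$ is Lipschitz, a Bowen ball of order $n$ contains a concentric ball of exponentially small radius. So \eqref{posdim} follows from the Brin--Katok theorem \cite{BK}, and it remains to find a tower.

The lift $\hat\mu$ is an equilibrium measure of a bounded H\"older potential on $\hat\Sigma$. If $\mu$ is an equilibrium measure for $\varphi$, this potential is $\varphi\circ\hat\pi$, because $\hat\pi$ preserves entropy. If $\mu$ is an SRB measure, it is minus the logarithm of the unstable Jacobian, by Ruelle's inequality and Pesin's formula.

Being ergodic, $\hat\mu$ is carried by an irreducible component of $\hat\Sigma$, of some period $p$. As in \cite[\S4]{Sa}, the $p$th power of the shift on one cyclic class is a topologically mixing Markov shift. The normalized restriction $\nu$ of $\hat\mu$ to this class is an equilibrium measure for the Birkhoff sum of length $p$ of the potential.

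Fix a state $a$ of this mixing shift, and let $\mathcal A$ be the set of first return loops at $a$. A sequence $\omega\in\mathcal A^\Z$ determines, by concatenation, a point of $[a]$ whose loop $\omega_0$ starts at time $0$. Let $\pi(\omega)$ be the image of this point under $\hat\pi$. Let $m$ be the measure corresponding to $\nu(\,\cdot\mid[a])$, and let $\tau$ be $p$ times the length of a loop. Then $\bar\tau<\infty$ and (T2) follow from Kac's formula, and (T3) from the H\"older continuity of $\hat\pi$. If $v$ and $w$ are concatenations of loops, then $m[v]=\nu[va]/\nu[a]$, and by \eqref{sarig}
$$\nu[vwa]\asymp\nu[v]\nu[wa]\asymp\nu[va]\nu[wa].$$
This is (T1), so Theorem \ref{thmtower} applies.
\end{proof}

\section{Examples}\label{examples}

Theorem \ref{thmtower} applies to non-invertible maps when $\pi$ depends only on the non-negative coordinates. With $\tau\equiv1$ it covers the Gauss map and the self-similar systems considered in \cite{KZ}. With $\tau$ a first return time, it covers the standard intermittent interval maps which have an absolutely continuous invariant probability measure, however slowly they mix. For the latter, Kim \cite{Kim} showed that the Borel--Cantelli property fails for intervals shrinking to the neutral fixed point. So the exceptional set of targets in Theorem \ref{thmtower} cannot be dispensed with.

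\smallskip

We finish by testing the hypotheses of the main theorems on a product of a hyperbolic map and a Liouville rotation; examples of this type are studied in \cite{GRS}. Denote by $\|\cdot\|$ the distance to the nearest integer. Let $A$ be a hyperbolic automorphism of $\T^2$. Let $\beta$ be an irrational number such that $\|q_k\beta\|\le q_k^{-100}$ for some integers with $q_1\ge2$ and $q_{k+1}\ge2q_k$. Consider
$$T(z,t)=(Az,t+\beta),\qquad(z,t)\in\T^2\times\T.$$
Lebesgue measure $\mu$ is an ergodic SRB measure for $T$ with one zero exponent. By Theorem \ref{thmSRB}, $R_T(\psi)$ is conull for every approximation function with $\sum_n\psi(n)^3=\infty$.

\begin{itemize}
\item \underline{Monotonicity is needed}. Let $\psi(n)=n^{-1/3}$ if $\|n\beta\|\ge1/4$, and $\psi(n)=n^{-1}$ otherwise. Then $\sum_n\psi(n)^3=\infty$. For large $n$ a return is possible only if $\|n\beta\|<1/4$. In that case it occurs on a set of measure $\lesssim n^{-2}$, because $A^n-\Id$ preserves Haar measure. Hence $R_T(\psi)$ is null.

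\smallskip
\item \underline{The converse fails}. Let $\psi(n)=n^{-2/5}$, so that $\sum_n\psi(n)^3<\infty$. Put $q=q_k$ and $r=\psi(q^{11})/2$. By the pigeonhole argument of \S\ref{proofs}, applied to $A^q$, the set of $z$ with $d(A^{jq}z,z)\ge r$ for all $1\le j\le q^{10}$ has measure $\lesssim r^{-2}q^{-10}\lesssim q^{-6/5}$. These bounds are summable in $k$. Also $\|jq\beta\|\le q^{-90}<r$ for all such $j$. So for almost every $x$ and all large $k$ there is $n\in[q_k,q_k^{11}]$ with $d(T^nx,x)<2r\le\psi(n)$. Hence $R_T(\psi)$ is conull.

\smallskip
\item \underline{The twisted version fails}. Let $\psi(n)=q_k^{-10}$ for $q_{k-1}^{30}<n\le q_k^{30}$, where $q_0=0$. Each of these ranges contributes at least $1/2$ to $\sum_n\psi(n)^3$, so the series diverges. For $n\le q_k^{30}$, the point $n\beta$ is within $q_k^{-10}$ of a multiple of $1/q_k$. Thus, for any $y\in\T^3$, the set of $x$ with $d(T^nx,y)<\psi(n)$ for some $n$ in the $k$th range has measure at most $4q_k^{-9}$. Hence $R_T^f(\psi)$ is null for every constant $f$.
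\end{itemize}

So, once zero exponents are allowed, recurrence and shrinking targets behave differently. The divergence half of the Borel--Cantelli lemma always holds for the former, and it can fail at every centre for the latter.

\end{document}
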